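\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\sld}{\mathfrak{sl}_{d+1}}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Iset}{\mathbb I}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Nearest neighbor recurrence relations]{Multivariate orthogonal polynomials with nearest neighbor recurrence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Krawtchouk polynomials of Griffiths in $d$ variables satisfy $d$ recurrence relations with $d^2+d+1$ terms, together with a dual set of difference equations. We ask which orthogonal polynomials satisfy recurrence relations of this shape when nothing is assumed about the measure or about dual equations. For $d=1$ all of them do. We prove that for $d\geq 3$ the recurrence relations alone are rigid. Under a genericity condition on the moments of order at most three, a measure of finite support must be multinomial and the polynomials must be those of Griffiths, so bispectrality is automatic. We obtain a corresponding result for infinite support. We then drop the genericity and consider recurrence relations whose coefficients factor. We show that every such finite system comes either from $\sld(\Cset)$ or, by separation of variables, from an operator in one variable. The second class contains the Gaudin model, the XXZ chain and an elliptic family.
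\end{abstract}

\maketitle

\section{Introduction}\label{se1}

We first fix the notation and define the objects to be classified. Let $d\geq 3$ and let $v_0,\dots,v_d$ be the standard basis of $\Zset^{d+1}$. For $x=(x_0,\dots,x_d)$ we write $x'=(x_1,\dots,x_d)$, and $|x|$ denotes the sum of the entries. For an integer $N\geq 2$ put
$$\Iset_N=\{x\in\Nset_0^{d+1}:|x|=N\}.$$
We also allow $N=\infty$, and then $\Iset_{N-k}$ stands for $\{x\in\Zset\times\Nset_0^d:|x|=-k\}$. In both cases $x\mapsto x'$ identifies $\Iset_N$ with the set of multi-indices of total degree at most $N$. Two points of $\Iset_N$ are \emph{adjacent} if they have the form $y+v_a$, $y+v_b$ with $y\in\Iset_{N-1}$ and $a\neq b$. We denote by $y^0$ the point of $\Iset_{N-1}$ with $(y^0)'=0$.

Let $\mu$ be a probability measure on $\Rset^d$ with finite moments. Let $P_x(\xi)$, $x\in\Iset_N$, be real polynomials of degree $|x'|$ which form an orthonormal basis for the polynomial functions in $L^2(\mu)$. We say that they satisfy \emph{nearest neighbor recurrence relations} if, $\mu$-almost everywhere,
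\begin{equation}\label{1.1}
\xi_iP_x\in\Span\{P_z: z=x\text{ or $z$ is adjacent to $x$}\},\qquad i=1,\dots,d.
\end{equation}
Each relation has at most $d^2+d+1$ terms. The operators of multiplication by linear forms then have the following structure.

\begin{Definition}\label{de1.1}
A \emph{Jacobi system} is a linear map $h\mapsto J(h)$ from a complex vector space $H$ of dimension $d$ to the symmetric matrices indexed by $\Iset_N$, such that
\begin{itemize}
\item[(i)] the matrices $J(h)$ commute;
\item[(ii)] $J(h)_{x,z}=0$ unless $x$ and $z$ are equal or adjacent.
\end{itemize}
We define $\beta_{ab}(y)=\beta_{ba}(y)\in H^*$ and $D(x)\in H^*$ by
$$\beta_{ab}(y)(h)=J(h)_{y+v_a,y+v_b},\qquad D(x)(h)=J(h)_{x,x}.$$
The system is \emph{real} if $J(h)$ is real for all $h$ in some basis of $H$.
\end{Definition}

The basic example is due to Griffiths \cite{G}. His polynomials are orthogonal with respect to the multinomial distribution, and Mizukawa and Tanaka \cite{MT} expressed them as hypergeometric series. Iliev \cite{I1}, extending joint work with Terwilliger \cite{IT}, interpreted them by means of two Cartan subalgebras of $\sld(\Cset)$. He deduced that they satisfy \eqref{1.1} and dual equations of the same shape in the variables, and he pointed out that an arbitrary orthogonal basis does not have such short recurrence relations. Indeed, the general theory gives only a block three-term relation, with blocks that grow with the degree \cite{DX}.

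In \cite{IT} it was proposed to classify the systems which satisfy both \eqref{1.1} and the dual equations. This is a higher rank version of the theorem of Leonard \cite{Le,T}; see \cite{BKZZ,CZ} for further examples. In one variable both conditions are needed, because \eqref{1.1} holds for every measure.

In this paper we show that for $d\geq3$ the condition \eqref{1.1} alone determines the polynomials in the generic case. Write $P_0,P_1,\dots,P_d$ for the polynomials of degree at most one, with $P_0=1$, and suppose that any three of the vectors
\begin{equation}\label{1.2}
\int \xi\,P_a(\xi)P_b(\xi)\,d\mu(\xi)\in\Rset^d,\qquad 0\leq a<b\leq d,
\end{equation}
are linearly independent. We prove that if $N$ is finite, then $\mu$ is an affine image of a multinomial distribution and the $P_x$ are the polynomials of Griffiths (Theorem~\ref{th4.1} and Corollary~\ref{co4.2}). The discrete lattice, the weight and the dual equations are thus consequences of the recurrence relations. If $N=\infty$, the recurrence coefficients are given by the same formulas with $N$ replaced by a negative number, or by their limit.

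Some condition on \eqref{1.2} is necessary, and our second result explains what appears without it. In \cite[Theorem~6.1]{I1} the coefficient of each shift $v_a-v_b$ is the product of a factor attached to $a$ and a factor attached to $b$. We prove that a finite Jacobi system with nondegenerate coefficients of this form comes either from $\sld(\Cset)$, or from a single operator $L$ acting on polynomials in one variable (Theorem~\ref{th6.2}). In the second case the operators $J(h)$ are obtained from $L$ by separation of variables, and their joint spectrum consists of the polynomials $\xi(\la)$ for which $LQ=\xi Q$ has a nonzero polynomial solution.

Building commuting operators from separated variables is a known method, see \cite{ER,Sk}, and the equation $LQ=\xi Q$ is the Heine--Stieltjes problem \cite{Sh}. Our contribution to this part is the condition on $L$ which produces nearest neighbor recurrence relations, and the converse statement. In the last section we take for $L$ a differential, a $q$-difference and an elliptic difference operator. The first choice gives the Gaudin operators, whose relation to multivariate orthogonal polynomials is studied in \cite{I3,I4}.

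\section{The commutation relations}\label{se2}

Throughout the paper the letters $a,b,c,e$ denote distinct elements of $\{0,\dots,d\}$, unless they are summation or product indices. When a point $w\in\Iset_{N-2}$ is fixed, a superscript $s$ means evaluation at $w+v_s$. For instance, $\beta_{ab}^s=\beta_{ab}(w+v_s)$.

\begin{Lemma}\label{le2.1}
For $w\in\Iset_{N-2}$ the following identities hold in $\bigwedge^2H^*$:
\begin{gather}
\beta_{ab}^a\wedge\beta_{ab}^b=0,\label{2.1}\\
\beta_{ab}^a\wedge\beta_{ac}^b+\beta_{ac}^a\wedge\beta_{ab}^c=0,\label{2.2}\\
\beta_{bc}^a\wedge\beta_{ae}^c+\beta_{ae}^b\wedge\beta_{bc}^e+\beta_{be}^a\wedge\beta_{ac}^e+\beta_{ac}^b\wedge\beta_{be}^c=0.\label{2.3}
\end{gather}
For $y\in\Iset_{N-1}$ we have
\begin{multline}\label{2.4}
\beta_{ab}(y)\wedge\bigl(D(y+v_b)-D(y+v_a)\bigr)\\
+\sum_{c\neq a,b}\bigl(\beta_{ac}(y)\wedge\beta_{cb}(y)+\beta_{cb}(y+v_a-v_c)\wedge\beta_{ac}(y+v_b-v_c)\bigr)=0,
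\end{multline}
where the last product is omitted if $y-v_c\notin\Iset_{N-2}$.
\end{Lemma}

\begin{proof}
These are the entries of $[J(h_1),J(h_2)]$ at the positions $(w+2v_a,w+2v_b)$, $(w+2v_a,w+v_b+v_c)$, $(w+v_a+v_b,w+v_c+v_e)$ and $(y+v_a,y+v_b)$.
\end{proof}

Taking the wedge product of \eqref{2.2} with $\beta_{ab}^a$ we find that
\begin{equation}\label{2.5}
\beta_{ab}^c\in\Span\{\beta_{ab}^a,\beta_{ac}^a\}\quad\text{whenever }\beta_{ab}^a\wedge\beta_{ac}^a\neq0.
\end{equation}
We say that the triangle $abc$ is \emph{flat} at $y$ if $\beta_{ab}(y),\beta_{ac}(y),\beta_{bc}(y)$ are linearly dependent.

\begin{Lemma}\label{le2.2}
Suppose that $abc$ is not flat at $w+v_a$ and that $\beta_{ab}^b,\beta_{ac}^c\neq0$. Then $\beta_{bc}^b$ and $\beta_{bc}^c$ are nonzero multiples of $\beta_{bc}^a$, and $\beta_{ab}^c$ is a multiple of $\beta_{ab}^a$.
\end{Lemma}

\begin{proof}
Equation \eqref{2.2} with $a$ and $b$ interchanged reads $\beta_{ab}^b\wedge\beta_{bc}^a+\beta_{bc}^b\wedge\beta_{ab}^c=0$. By \eqref{2.1} the first term is a nonzero multiple of $\beta_{ab}^a\wedge\beta_{bc}^a$. Hence $\beta_{bc}^b$ and $\beta_{ab}^c$ form a basis of $\Span\{\beta_{ab}^a,\beta_{bc}^a\}$. In the same way $\beta_{bc}^c$ is a nonzero vector in $\Span\{\beta_{ac}^a,\beta_{bc}^a\}$. Since $\beta_{bc}^b$ and $\beta_{bc}^c$ are proportional, both lie on the common line of the two planes. Finally, $\beta_{ab}^c$ lies in the first plane and in the plane \eqref{2.5}.
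\end{proof}

We shall also use an elementary fact. Suppose that nonzero numbers are attached to the steps $y+v_0\to y+v_b$, and that the two paths from $w+2v_0$ to $w+v_b+v_c$ always have the same product. Then these numbers have the form $\nu(y+v_b)/\nu(y+v_0)$ for a function $\nu$ on $\Iset_N$, because any two increasing paths from $0$ to $x'$ differ by transpositions of consecutive steps.

The next lemma connects Jacobi systems with orthogonal polynomials. We write $\delta_x$ for the basis vector indexed by $x\in\Iset_N$.

\begin{Lemma}\label{le2.3}
If \eqref{1.1} holds, then multiplication by linear forms is a real Jacobi system, and $\beta_{01}(y),\dots,\beta_{0d}(y)$ is a basis of $H^*$ for every $y$. If $N$ is finite, then every real Jacobi system with this property arises in this way.
\end{Lemma}

\begin{proof}
By counting dimensions, the $P_x$ with $|x'|\leq k$ form a basis of the polynomials of degree at most $k$, for each finite $k\leq N$. Hence the recurrence relation for $hP_{y+v_0}$ is a polynomial identity. If $h\neq0$, this product has degree $|y'|+1$, so $\beta_{0b}(y)(h)\neq0$ for some $b$.

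Conversely, we can choose a real $h$ such that $J(h)\delta_{y+v_0}-\delta_{y+v_b}$ involves only $\delta_x$ with $|x'|\leq|y'|$. By induction, $\delta_x=P_x(J)\delta_{Nv_0}$ for a polynomial $P_x$ of degree $|x'|$. We take for $\mu$ the joint spectral measure of the cyclic vector $\delta_{Nv_0}$.
\end{proof}

\section{Systems of Krawtchouk type}\label{se3}

For $y\in\Iset_{N-1}$ put
$$f_a(y)=\sqrt{y_a+1}\quad(a\geq1),\qquad f_0(y)=\sqrt{1+\kappa|y'|},$$
where $\kappa=-1/N$ if $N$ is finite, and $\kappa$ is a constant if $N=\infty$. We say that a Jacobi system is of \emph{Krawtchouk type} if, after changing the signs of some of the $\delta_x$,
\begin{equation}\label{3.1}
\beta_{ab}(y)=f_a(y)f_b(y)\gamma_{ab}\quad\text{and}\quad D(x)\text{ is an affine function of }x,
\end{equation}
for some fixed vectors $\gamma_{ab}\in H^*$.

Let $N$ be finite. Identify $\delta_x$ with the monomial $z^x/\sqrt{x!}$ in $z_0,\dots,z_d$, and let $\rho(X)=\sum_{a,b}X_{ab}z_a\partial_{z_b}$. This is the $\sld(\Cset)$-module of \cite{I1}, extended to all matrices. Since $f_0(y)^2=(y_0+1)/N$, condition \eqref{3.1} says that $J(h)=\rho(X(h))$ for symmetric matrices $X(h)$ of size $d+1$. They commute because $\rho$ is faithful.

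\begin{Lemma}\label{le3.1}
Suppose that $N$ is finite, that \eqref{1.1} holds, and that the corresponding system is of Krawtchouk type. Then there are an orthogonal matrix $(O_{aj})_{0\leq a,j\leq d}$ with all $O_{0j}\neq0$ and affinely independent points $\xi^{(0)},\dots,\xi^{(d)}\in\Rset^d$ with the following properties. The measure $\mu$ has mass $\frac{N!}{m!}\prod_jO_{0j}^{2m_j}$ at $\xi(m)=\sum_jm_j\xi^{(j)}$ for $m\in\Iset_N$, and up to the signs of the $P_x$,
\begin{equation}\label{3.2}
\prod_{j=0}^d\Bigl(1+\sum_{a=1}^d\frac{O_{aj}}{O_{0j}}z_a\Bigr)^{m_j}=\sum_{x\in\Iset_N}\sqrt{\frac{N!}{x!}}\,P_x(\xi(m))\,z_1^{x_1}\cdots z_d^{x_d}.
\end{equation}
\end{Lemma}

\begin{proof}
Choose an orthogonal matrix $O$ whose columns are common eigenvectors of the $X(h)$, with eigenvalues $h(\xi^{(j)})$. The vectors $\gamma_{0b}$ form a basis, so row $0$ of $X(h)$ has a nonzero entry off the diagonal for every $h\neq0$. Therefore the $X(h)$ and the identity span all matrices diagonalized by $O$, and the $\xi^{(j)}$ are affinely independent. In particular, the projection on column $j$ differs from some $X(h)$, $h\neq0$, by a scalar, which forces $O_{0j}\neq0$.

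The vectors $\prod_j(\sum_aO_{aj}z_a)^{m_j}/\sqrt{m!}$ form an orthonormal eigenbasis with eigenvalues $\xi(m)$. The component of such a vector along $\delta_x$ is $P_x(\xi(m))$ times its component along $\delta_{Nv_0}$, and the square of the latter is the mass at $\xi(m)$.
\end{proof}

Formula \eqref{3.2} is the generating function of Griffiths, written as in \cite{GVZ}. If column $0$ of $O$ has no zero entries, we recover the parameters of \cite{I1} from $p_j=O_{0j}^2$, $\tilde p_a=O_{a0}^2$ and $u_{j,a}=O_{aj}O_{00}/(O_{a0}O_{0j})$. Replacing $O$ by its transpose interchanges $x$ and $m$ in the matrix of eigenvectors, and this gives the dual equations.

We now give a criterion for \eqref{3.1}, valid for finite and infinite $N$. Put $\gamma_{ab}=\beta_{ab}(y^0)$ and assume that
\begin{equation}\label{3.3}
\beta_{ab}(y)=s_{ab}(y)\gamma_{ab},\qquad s_{ab}(y)\neq0,\qquad\gamma_{ab}\wedge\gamma_{ac}\neq0
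\end{equation}
for all $y,a,b,c$. Then \eqref{2.2} becomes
\begin{equation}\label{3.4}
s_{ab}^as_{ac}^b=s_{ac}^as_{ab}^c.
\end{equation}
Define $\vartheta_{ab,c}=s_{ac}s_{bc}/s_{ab}$. By \eqref{3.4},
\begin{equation}\label{3.5}
\vartheta_{ab,c}^a=\frac{s_{bc}^as_{ac}^b}{s_{ab}^c}=\vartheta_{ab,c}^b.
\end{equation}

\begin{Proposition}\label{pr3.2}
Assume \eqref{3.3}. Suppose that each $\vartheta_{ab,c}(y)$ depends only on $y_c$, and that it coincides with some $\vartheta_{a'b',c}(y)$ for which the triangle $a'b'c$ is not flat. Then the system is of Krawtchouk type.
\end{Proposition}

\begin{proof}
Regard $\vartheta_{ab,c}$ as a function of $k=y_c$ and put $\varphi_{ab,c}(k)=\vartheta_{ab,c}(k)-\vartheta_{ab,c}(k-1)$. Here $\vartheta_{ab,c}(-1)=0$, except when $c=0$ and $N=\infty$. Dividing \eqref{2.4} by $s_{ab}(y)$ and using \eqref{3.5} we obtain
\begin{equation}\label{3.6}
\gamma_{ab}\wedge\bigl(D(y+v_b)-D(y+v_a)\bigr)+\sum_{c\neq a,b}\varphi_{ab,c}(y_c)\,\gamma_{ac}\wedge\gamma_{cb}=0.
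\end{equation}
Take the wedge product with $\gamma_{ab}$ and compare $y=w+v_a$ with $y=w+v_c$. Only the term with index $c$ changes, so $\varphi_{ab,c}$ is constant if $abc$ is not flat. By hypothesis, every $\vartheta_{ab,c}$ is therefore affine in $y_c$. It equals $1$ at $y^0$, and hence $\vartheta_{ab,c}=f_c^2$. In the case $c=0$, $N=\infty$ the constant $\kappa$ does not depend on $a,b$, because $s_{0a}^2=\vartheta_{ab,0}\vartheta_{0b,a}$ for every $b$.

It follows that $s_{ab}^2=\vartheta_{bc,a}\vartheta_{ac,b}=f_a^2f_b^2$. The signs $\sigma_{ab}=s_{ab}/(f_af_b)$ satisfy \eqref{3.4}, and $\sigma_{ab}=\sigma_{0a}\sigma_{0b}$ for $a,b\geq1$. By the fact stated after Lemma~\ref{le2.2}, we have $\sigma_{ab}(y)=\nu(y+v_a)\nu(y+v_b)$ with $\nu=\pm1$. This gives the first part of \eqref{3.1}.

The sum in \eqref{3.6} is now independent of $y$. Therefore
$$\Delta_{a,bc}=D(w+2v_a)-D(w+v_a+v_b)-D(w+v_a+v_c)+D(w+v_b+v_c)$$
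is a multiple of both $\gamma_{ab}$ and $\gamma_{ac}$, so it vanishes. Moreover,
$$D(w+2v_a)-2D(w+v_a+v_b)+D(w+2v_b)=\Delta_{a,bc}+\Delta_{b,ac}=0.$$
Thus all second differences of $D$ vanish and $D$ is affine.
\end{proof}

\section{The rigidity theorem}\label{se4}

\begin{Theorem}\label{th4.1}
Let $d\geq3$ and $2\leq N\leq\infty$. Let $J$ be a Jacobi system with $\beta_{0b}(y)\neq0$ for all $y$ and $b$. If any three of the vectors $\beta_{ab}(y^0)$, $a<b$, are linearly independent, then $J$ is of Krawtchouk type.
\end{Theorem}

\begin{proof}
Put $\gamma_{ab}=\beta_{ab}(y^0)$. We prove \eqref{3.3} by induction on $|y'|$. Every $y\neq y^0$ has the form $w+v_t$ with $t\geq1$, and we may assume that \eqref{3.3} holds at $w+v_0$.

By \eqref{2.1} and Lemma~\ref{le2.2}, applied to the triangles $0bc$ at $w+v_0$, the vector $\beta_{ab}^a$ is a nonzero multiple of $\gamma_{ab}$ for all $a\neq b$. By \eqref{2.5}, the vector $\beta_{ab}^c$ lies in $\Span\{\gamma_{ab},\gamma_{ac}\}$ and in $\Span\{\gamma_{ab},\gamma_{bc}\}$. Hence $\beta_{ab}^c=s_{ab}^c\gamma_{ab}$ for some number $s_{ab}^c$.

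The bivectors $\gamma_{bc}\wedge\gamma_{ae}$ and $\gamma_{be}\wedge\gamma_{ac}$ are linearly independent, since otherwise the four vectors would lie in a plane. Therefore \eqref{2.3} gives
\begin{equation}\label{4.1}
s_{bc}^as_{ae}^c=s_{ae}^bs_{bc}^e.
\end{equation}
Taking $e=0$ we see that $s_{bc}^a\neq0$ for distinct $a,b,c\geq1$. All the other numbers $s_{bc}^t$ are already known to be nonzero. This completes the induction, and it shows that \eqref{4.1} holds for every $w$.

From \eqref{3.4}, and from \eqref{4.1} with $b$ and $c$ interchanged, we find
$$\frac{s_{ac}^e}{s_{ab}^e}=\frac{s_{ac}^as_{ae}^c}{s_{ab}^as_{ae}^b},\qquad s_{bc}^e=\frac{s_{bc}^as_{ae}^b}{s_{ae}^c}.$$
The product of these equations is $\vartheta_{ab,c}^e=\vartheta_{ab,c}^a$. Together with \eqref{3.5}, this shows that $\vartheta_{ab,c}(y)$ is unchanged by every step which fixes $y_c$. Hence it depends only on $y_c$. No triangle is flat, so Proposition~\ref{pr3.2} applies.
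\end{proof}

The vectors $\beta_{ab}(y^0)$ of the system in Lemma~\ref{le2.3} are the vectors \eqref{1.2}. Combining the theorem with Lemma~\ref{le3.1} we obtain the following statement.

\begin{Corollary}\label{co4.2}
Let $d\geq3$ and $N\geq2$. Suppose that the orthonormal polynomials $P_x$ of a measure $\mu$ satisfy \eqref{1.1}, and that any three of the vectors \eqref{1.2} are linearly independent.
\begin{itemize}
\item[(i)] If $N$ is finite, then $\mu$ is an affine image of a multinomial distribution and, up to signs, the $P_x$ are the Krawtchouk polynomials \eqref{3.2}. In particular, they are bispectral.
\item[(ii)] If $N=\infty$, then the recurrence coefficients have the form \eqref{3.1} with $\kappa\geq0$.
\end{itemize}
\end{Corollary}

In (ii) the inequality holds because $1+\kappa|y'|$ is the square of a real number for every $y$. For $\kappa>0$ we obtain the formulas of the finite case with $N=-1/\kappa$, as for the Meixner polynomials in \cite{I2}. The case $\kappa=0$ is their limit as $N\to\infty$.

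\section{Separation of variables}\label{se5}

From now on $N$ is finite. Let $\Pol_n$ be the space of polynomials in $\la$ of degree at most $n$. Fix numbers $t_{a,k}$, where $0\leq a\leq d$ and $0\leq k\leq N-1$, such that
\begin{equation}\label{5.1}
t_{a,k}\neq t_{b,l}\quad\text{for }a\neq b\text{ and }k+l\leq N-1.
\end{equation}
For a fixed $a$ repetitions are allowed. Define
$$Q_{a,k}(\la)=\prod_{l<k}(\la-t_{a,l}),\qquad Q_x=\prod_{a=0}^dQ_{a,x_a},\qquad p_a(y)=\prod_{e\neq a}(t_{a,y_a}-t_{e,y_e}).$$
Let $S$ be the space of symmetric polynomials in $\la_1,\dots,\la_d$ of degree at most $N$ in each variable, and put $\Psi_x=Q_x(\la_1)\cdots Q_x(\la_d)$. For $y\in\Iset_{N-1}$ we abbreviate $t_e=t_{e,y_e}$. Then
\begin{equation}\label{5.2}
(t_b-t_c)Q_{y+v_a}+(t_c-t_a)Q_{y+v_b}+(t_a-t_b)Q_{y+v_c}=0,
\end{equation}
and Lagrange interpolation at $t_0,\dots,t_d$ gives
\begin{equation}\label{5.3}
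\Psi_y\prod_{i=1}^d(\la_i-\la)=\sum_{a=0}^d\frac{\prod_{e\neq a}(\la-t_e)}{p_a(y)}\,\Psi_{y+v_a}.
\end{equation}

\begin{Lemma}\label{le5.1}
The polynomials $Q_x$ with $x\in\Iset_N$ and $x_a\geq k$ span the multiples of $Q_{a,k}$ in $\Pol_N$. All linear relations among the $Q_x$, $x\in\Iset_N$, follow from \eqref{5.2}. The polynomials $\Psi_x$, $x\in\Iset_N$, form a basis of $S$.
\end{Lemma}

\begin{proof}
The $N+1$ polynomials $Q_{a,l}Q_{b,N-l}$ are linearly independent. To see this, evaluate a relation at $t_{a,0}$, use \eqref{5.1}, divide by $\la-t_{a,0}$ and continue. Counting dimensions gives the first claim. The second follows because \eqref{5.2} reduces every $Q_x$ to a combination of the $Q_{0,l}Q_{1,N-l}$.

By \eqref{5.3} and induction on $N$, the $\Psi_x$ span all products of $N$ factors of the form $\prod_i(\la_i-\la)$. These products span $S$, and $\dim S=|\Iset_N|$.
\end{proof}

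Consider a linear map $L:\Pol_N\to\Pol_{N+d-1}$ with the property that
\begin{equation}\label{5.4}
Q_{a,k+1}\mid Q\quad\Longrightarrow\quad Q_{a,k}\mid LQ\qquad(0\leq a\leq d,\ 0\leq k\leq N-1).
\end{equation}
The value of $L(Q_{a,k+1}G)/Q_{a,k}$ at $t_{a,k}$ is a linear functional of $G\in\Pol_{N-k-1}$. For $k\leq N-2$ it vanishes when $G(t_{a,k+1})=0$, by \eqref{5.4}. Hence it equals $A_{a,k}G(t_{a,k+1})$ for a constant $A_{a,k}$. For $k=N-1$ the polynomial $G$ is constant, and we define $A_{a,k}$ by the same formula.

\begin{Definition}\label{de5.2}
The map $L$ is \emph{admissible} if \eqref{5.4} holds and all $A_{a,k}$ are nonzero.
\end{Definition}

Let $L$ be admissible. The rational function $T_x=LQ_x/Q_x$ is $O(\la^{d-1})$ at infinity. Its poles are simple and lie at the points $t_{b,x_b-1}$ with $x_b>0$, and the residues are
\begin{equation}\label{5.5}
r_b(x)=A_{b,x_b-1}\prod_{e\neq b}\frac{Q_{e,x_e}(t_{b,x_b})}{Q_{e,x_e}(t_{b,x_b-1})}.
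\end{equation}
Let $L_i$ denote $L$ acting in the variable $\la_i$. For $\Psi\in S$ define
$$J(\la)\Psi=\sum_{i=1}^d\prod_{j\neq i}\frac{\la-\la_j}{\la_i-\la_j}\,L_i\Psi.$$

\begin{Theorem}\label{th5.3}
The operators $J(\la)$ preserve $S$ and commute, and
\begin{equation}\label{5.6}
J(\la)\Psi_x=D_x(\la)\Psi_x-\sum_{b:\,x_b>0}\ \sum_{a\neq b}\frac{r_b(x)}{p_a(x-v_b)}\prod_{e\neq a,b}(\la-t_{e,x_e})\,\Psi_{x+v_a-v_b},
\end{equation}
where $D_x\in\Pol_{d-1}$ is given by
\begin{equation}\label{5.7}
D_x(\la)=T_x(\la)-\sum_{b:\,x_b>0}\frac{r_b(x)}{p_b(x-v_b)}\,\frac{\prod_{e\neq b}(\la-t_{e,x_e})}{\la-t_{b,x_b-1}}.
\end{equation}
They form a Jacobi system with $H^*=\Pol_{d-1}$ in the basis $\Psi_x/\sqrt{W(x)}$, where
$$W(x)=\prod_{a=0}^d\prod_{k<x_a}\Bigl(A_{a,k}\prod_{e\neq a}(t_{a,k}-t_{e,x_e})\Bigr).$$
A polynomial $\xi\in\Pol_{d-1}$ is a joint eigenvalue if and only if $LQ=\xi Q$ for some nonzero $Q\in\Pol_N$.
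\end{Theorem}

\begin{proof}
The quotient $J(\la)\Psi_x/\Psi_x$ is the polynomial of degree at most $d-1$ which interpolates $T_x$ at $\la_1,\dots,\la_d$. Interpolation reproduces the polynomial part of $T_x$, and it replaces $1/(\la-t)$ by
$$\frac{1}{\la-t}\Bigl(1-\prod_{i=1}^d\frac{\la_i-\la}{\la_i-t}\Bigr).$$
Applying \eqref{5.3} with $y=x-v_b$ we obtain \eqref{5.6} and \eqref{5.7}. In particular $S$ is preserved.

Write $J(\la)=\sum_k\la^kJ_k$, so that $L_i\Psi=\sum_k\la_i^kJ_k\Psi$. For $i\neq j$ we get $L_iL_j\Psi=\sum_{k,l}\la_i^l\la_j^kJ_lJ_k\Psi$, and this equals $L_jL_i\Psi$. Thus $\sum_{k,l}\la^l\tilde\la^k[J_l,J_k]\Psi$ vanishes at $(\la,\tilde\la)=(\la_i,\la_j)$ for $i\neq j$, and by antisymmetry also for $i=j$. It has degree less than $d$ in $\la$ and in $\tilde\la$, so it is zero.

From \eqref{5.5} we have $W(y+v_a)=W(y)\,r_a(y+v_a)\,p_a(y)$. Therefore, in the normalized basis,
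\begin{equation}\label{5.8}
\beta_{ab}(y)=-\frac{\sqrt{W(y+v_a)}\sqrt{W(y+v_b)}}{W(y)\,p_a(y)\,p_b(y)}\prod_{e\neq a,b}(\la-t_{e,y_e}),
\end{equation}
which is symmetric in $a$ and $b$.

If $LQ=\xi Q$, then $Q(\la_1)\cdots Q(\la_d)$ is an eigenvector with eigenvalue $\xi$. Conversely, such an eigenvector $\Psi$ satisfies $L_1\Psi=\xi(\la_1)\Psi$, and we obtain $Q$ by giving generic values to $\la_2,\dots,\la_d$.
\end{proof}

We call a Jacobi system \emph{separable} if it takes the form \eqref{5.6} for an admissible $L$, after identifying $H^*$ with $\Pol_{d-1}$ and rescaling the basis vectors.

\section{Factorized recurrence relations}\label{se6}

\begin{Definition}\label{de6.1}
A Jacobi system has \emph{factorized coefficients} if $H$ has a basis $h_1,\dots,h_d$ with the following property. For every $y\in\Iset_{N-1}$ there are vectors $\psi_0(y),\dots,\psi_d(y)\in\Cset^d$ with nonzero entries, any $d$ of them linearly independent, such that
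$$\beta_{ab}(y)(h_j)=\psi_a(y)_j\,\psi_b(y)_j,\qquad j=1,\dots,d.$$
\end{Definition}

This notion is different from that of a factorized Leonard pair in \cite{CZ}. The polynomials \eqref{3.2} have this property when $O$ has no zero entries, with $\psi_a(y)_j=\sqrt{y_a+1}\,O_{aj}$. So does every separable system: evaluate \eqref{5.8} at $d$ distinct points different from all $t_{a,k}$, and use the Cauchy determinant.

\begin{Theorem}\label{th6.2}
Let $d\geq3$ and $2\leq N<\infty$, and let $J$ be a Jacobi system with factorized coefficients. If some triangle is not flat at some point, then $J$ is of Krawtchouk type. Otherwise $J$ is separable.
\end{Theorem}

\begin{proof}
We identify $H^*$ with $\Cset^d$ and multiply vectors entrywise, so that $\beta_{ab}=\psi_a\psi_b$. Dividing by $\psi_a\psi_b\psi_c$, we see that $abc$ is flat if and only if $1/\psi_a,1/\psi_b,1/\psi_c$ are linearly dependent. Hence at a given $y$ there are two possibilities. Either all the $1/\psi_e$ lie in a plane and all triangles are flat, or every pair of indices belongs to a triangle which is not flat.

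Fix $w$, $a$ and $c$. Write $\psi_e=\psi_e(w+v_a)$, $\chi_e=\psi_e(w+v_c)$ and $u=\chi_a/\psi_a$. We use \eqref{2.1}, \eqref{2.5}, and \eqref{2.5} with $a$ and $c$ interchanged. For $b\neq a,c$ they give
\begin{equation}\label{6.1}
u\chi_c=\alpha_c\psi_c,\qquad u\chi_b=\alpha_b\psi_b+\epsilon_b\psi_c,\qquad u\psi_b=\alpha_b'\chi_b+\epsilon_b'\chi_a,
\end{equation}
with scalar coefficients. The numbers $\alpha_c,\alpha_b,\alpha_b'$ are nonzero, since the $\psi_e$ are pairwise independent and so are the $\chi_e$. Eliminating $\chi_b$ we find
\begin{equation}\label{6.2}
(u^2-\alpha_b\alpha_b')\psi_b=\alpha_b'\epsilon_b\psi_c+\epsilon_b'u^2\psi_a.
\end{equation}

\smallskip\noindent\emph{Step 1: the case which is not flat.}
Suppose that some triangle is not flat at $w+v_a$, and choose $b$ such that $abc$ is not flat there. Lemma~\ref{le2.2} gives $\epsilon_b=\epsilon_b'=0$, so all entries of $u^2$ are equal. For any other $b$, equation \eqref{6.2} is then a linear relation among $\psi_a,\psi_b,\psi_c$. Since $d\geq3$, it forces $\epsilon_b=0$. Thus each $\chi_e$ is a scalar multiple of $\psi_e/u$, and the same triangles are flat at $w+v_c$ as at $w+v_a$.

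The set $\Iset_{N-1}$ is connected. Hence \eqref{3.3} holds with $s_{ab}(y)=g_a(y)g_b(y)$ for some scalars $g_a(y)$. Then $\vartheta_{ab,c}=g_c^2$ does not depend on $a,b$, and by \eqref{3.5} it depends only on $y_c$. Every index belongs to a triangle which is not flat, so Proposition~\ref{pr3.2} shows that $J$ is of Krawtchouk type.

\smallskip\noindent\emph{Step 2: the nodes.}
From now on all triangles are flat at all points. For each $y$ we can write $1/\psi_a(y)_j=\det(\zeta_j,t_a)$ with $\zeta_j,t_a\in\Cset^2$. By Definition~\ref{de6.1}, these vectors define $2d+1$ distinct points of the projective line.

The entries of $\psi_b/\psi_c$ are the values at the points $\zeta_j$ of a M\"obius function with pole $t_b$. By \eqref{6.1}, the same is true for $\chi_b/\chi_c$. Consequently the points $\zeta_j$ belonging to $w+v_a$ and to $w+v_c$ differ by a M\"obius transformation. We normalize $\zeta_1,\zeta_2,\zeta_3$ to be independent of $y$, and then all $\zeta_j$ are independent of $y$. A M\"obius function is determined by three values, so $t_b$ is the same at $w+v_a$ and at $w+v_c$. Therefore $t_b=t_{b,y_b}$ depends only on $y_b$, and \eqref{5.1} holds.

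Choose a coordinate in which all these points are finite. Then
$$\beta_{ab}(y)(h_j)=k_j(y)\,g_a(y)g_b(y)\prod_{e\neq a,b}(\zeta_j-t_{e,y_e})$$
with nonzero scalars $k_j(y)$ and $g_a(y)$. By \eqref{2.1} the vectors $(k_j(y))_j$ are proportional for all $y$. After rescaling $g_a$ and $h_j$ we may assume that $k_j(y)=1$. Let $J(\la)$ be the matrix polynomial of degree at most $d-1$ with $J(\zeta_j)=J(h_j)$. This identifies $H^*$ with $\Pol_{d-1}$, and
$$\beta_{ab}(y)=g_a(y)g_b(y)\prod_{e\neq a,b}(\la-t_{e,y_e}).$$

\smallskip\noindent\emph{Step 3: the entries off the diagonal.}
Fix $w$ and write $u_e=t_{e,w_e}$, $u_e^+=t_{e,w_e+1}$. Equation \eqref{2.2} becomes
\begin{equation}\label{6.3}
g_b^ag_a^bg_c^b\,(u_c-u_b^+)=g_c^ag_a^cg_b^c\,(u_c^+-u_b).
\end{equation}
We also have
\begin{equation}\label{6.4}
p_c^b=p_c(w)\,\frac{u_c-u_b^+}{u_c-u_b}.
\end{equation}
Divide \eqref{6.3} by the same equation with $a$ and $b$ interchanged. The result says that $(g_c^b)^2(u_c-u_b^+)/(u_c^+-u_b)$ does not depend on $b$. Define $r_c(y+v_c)=-g_c(y)^2p_c(y)$. Then
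\begin{equation}\label{6.5}
r_c(w+v_b+v_c)=\varrho_c(w)\,\frac{u_c^+-u_b}{u_c-u_b}
\end{equation}
for a number $\varrho_c(w)$ independent of $b$.

Put $G_a=g_ap_a$. Equations \eqref{6.3} and \eqref{6.5} give
$$\frac{G_b^aG_c^bG_a^c}{G_c^aG_b^cG_a^b}=\frac{(u_a^+-u_c)(u_a-u_b)}{(u_a-u_c)(u_a^+-u_b)}\cdot\frac{u_c^+-u_b}{u_c-u_b^+}\cdot\frac{p_b^ap_c^b}{p_b^cp_c^a},$$
and the right-hand side equals $1$ by \eqref{6.4}. This is the condition needed to apply the fact stated after Lemma~\ref{le2.2} to the numbers $G_b(y)/G_0(y)$. Hence there is a function $\nu$ with $\nu(y+v_b)/\nu(y+v_a)=G_b(y)/G_a(y)$. If we identify $\nu(x)\delta_x$ with $\Psi_x$, then $J(\la)$ takes the form \eqref{5.6}, with the $r_b(x)$ just defined and with $D_x=D(x)$.

\smallskip\noindent\emph{Step 4: the operator $L$.}
Define $T_x$ by \eqref{5.7}. It is the sum of an element of $\Pol_{d-1}$ and of the fractions $r_b(x)/(\la-t_{b,x_b-1})$. Fix $y\in\Iset_{N-1}$ and write $t_e=t_{e,y_e}$, $t_e^{\pm}=t_{e,y_e\pm1}$ and $\varrho_e=\varrho_e(y-v_e)$, with $\varrho_e=0$ if $y_e=0$. Put $\phi_a=(\la-t_a)T_{y+v_a}$ and
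$$R_{abc}=(t_b-t_c)\phi_a+(t_c-t_a)\phi_b+(t_a-t_b)\phi_c.$$
We claim that $R_{abc}=0$.

By \eqref{6.5}, the function $\phi_a$ is a polynomial of degree at most $d$ plus the sum over $e$ of $\varrho_e(t_e-t_a)/(\la-t_e^-)$. This sum is affine in $t_a$, so $R_{abc}\in\Pol_d$. Next we show that $R_{abc}(t_c)=0$. Let $\pi(\la)=\prod_{e\neq a,b,c}(\la-t_e)$.

In the expression \eqref{5.7} for $T_{y+v_a}$, the terms of the sum with index different from $c$ vanish at $t_c$. The term with index $c$ contributes to $R_{abc}$ the amount
$$\varrho_c(t_c-t_a)(t_b-t_c)\prod_{e\neq c}\frac{\la-t_e}{t_c^--t_e}\cdot\Bigl(\frac{1}{t_c^--t_a^+}+\frac{1}{\la-t_c^-}\Bigr).$$
The corresponding term of $T_{y+v_b}$ contributes the negative of this, with $t_b^+$ in place of $t_a^+$. Also $\phi_c(t_c)=r_c(y+v_c)$. Therefore $R_{abc}(t_c)=(t_b-t_c)(t_c-t_a)E$, where
\begin{equation}\label{6.6}
\begin{split}
E={}&D_{y+v_a}(t_c)-D_{y+v_b}(t_c)-\frac{(t_a-t_b)\,r_c(y+v_c)}{(t_c-t_a)(t_c-t_b)}\\
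&+\varrho_c\,\frac{t_a^+-t_b^+}{(t_c^--t_a^+)(t_c^--t_b^+)}\prod_{e\neq c}\frac{t_c-t_e}{t_c^--t_e}.
\end{split}
\end{equation}
The last term is absent if $y_c=0$.

We now compute the coefficient of $\Psi_{y+v_a}$ in $[J(t_c),J(\la)]\Psi_{y+v_b}$ and divide it by $-r_b(y+v_b)\pi(\la)(\la-t_c)/p_a(y)$. The operator $J(t_c)$ has no entries between distinct points with $x_c=y_c$. So only the diagonal entries and the paths through $y+v_c$ and $y+v_a+v_b-v_c$ contribute. The diagonal entries give the first two terms of \eqref{6.6}. Before the division, the two paths give
$$\frac{r_b(y+v_b)\,r_c(y+v_c)}{p_a(y)\,p_c(y)}\,\pi(\la)\pi(t_c)(\la-t_c)(t_a-t_b)$$
and
$$\frac{r_c(y+v_b)\,r_b(y+v_a+v_b-v_c)}{p_a(y+v_b-v_c)\,p_c(y+v_a-v_c)}\,\pi(\la)\pi(t_c)(\la-t_c)(t_b^+-t_a^+).$$
The first yields the third term of \eqref{6.6}, since $p_c(y)=\pi(t_c)(t_c-t_a)(t_c-t_b)$. For the second we use the following consequences of \eqref{6.4} and \eqref{6.5}:
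\begin{gather*}
\frac{r_b(y+v_a+v_b-v_c)\,p_a(y)}{r_b(y+v_b)\,p_a(y+v_b-v_c)}=\frac{(t_b-t_c^-)(t_c-t_a)}{(t_b^+-t_c^-)(t_c^--t_a)},\\
r_c(y+v_b)=\varrho_c\frac{t_c-t_b}{t_c^--t_b},\qquad p_c(y+v_a-v_c)=\pi(t_c^-)(t_c^--t_a^+)(t_c^--t_b).
\end{gather*}
They show that it yields the last term of \eqref{6.6}. The commutator is zero, so $E=0$.

Since $R_{abc}$ is alternating in its indices, it vanishes at $t_a$, $t_b$ and $t_c$. The identity
$$(t_a-t_e)R_{abc}=(t_a-t_c)R_{abe}-(t_a-t_b)R_{ace}$$
shows that it vanishes at every other $t_e$ as well. Thus it has $d+1$ distinct zeros, and the claim follows.

Multiplying $R_{abc}$ by $Q_y$, we see that the polynomials $T_xQ_x\in\Pol_{N+d-1}$ satisfy the relations \eqref{5.2}. By Lemma~\ref{le5.1} there is a linear map $L$ with $LQ_x=T_xQ_x$ for all $x$. If $x_a\geq k+1$, then $T_xQ_x$ is divisible by $Q_{a,k}$, so the same lemma gives \eqref{5.4}. The residues $r_b(x)$ are nonzero, so $L$ is admissible by \eqref{5.5}. By Theorem~\ref{th5.3}, the system attached to $L$ is $J$.
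\end{proof}

\begin{Remark}\label{re6.3}
Theorem~\ref{th6.2} reduces the flat case to the condition \eqref{5.4} in one variable. We give three families of admissible operators below, but we do not claim that every admissible operator is one of them or a limit of them. We also leave open the case $d=2$, and the systems which satisfy neither the hypotheses of Theorem~\ref{th4.1} nor Definition~\ref{de6.1}.
\end{Remark}

\section{Explicit examples}\label{se7}

\subsection{}\label{ss7.1}
For the polynomials \eqref{3.2}, the linear dependences among the vectors \eqref{1.2} are, up to scaling, those among the vectors $(O_{aj}O_{bj})_{0\leq j\leq d}$. We check that any three of these are independent for almost all $O$. The group $SO(d+1)$ is connected and real analytic, so one example for each triple is enough.

Let $O=e^{\varepsilon K}$, where $K$ is skew-symmetric with nonzero entries off the diagonal. The vectors are then $\varepsilon K_{ba}(v_a-v_b)+O(\varepsilon^2)$, which settles the triples that do not form a triangle. For a triangle, take the direct sum of a normalized Hadamard matrix of order $4$ and an identity matrix, with the rows suitably permuted. Hence, for finite $N$, Corollary~\ref{co4.2} applies to almost all members of the family of Griffiths and to nothing outside it.

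\subsection{}\label{ss7.2}
Let $z_0,\dots,z_d$ be distinct real numbers and let $\alpha_0,\dots,\alpha_d>0$. Put $t_{a,k}=z_a$, $\sigma(\la)=\prod_a(\la-z_a)$ and
$$L=\sigma(\la)\Bigl(\partial_\la^2+\sum_{a=0}^d\frac{\alpha_a}{\la-z_a}\,\partial_\la\Bigr).$$
This operator is admissible, with $A_{a,k}=(k+1)(k+\alpha_a)\sigma'(z_a)$. The weight $W$ is positive, and up to signs
$$\beta_{ab}(y)=\sqrt{(y_a+1)(y_a+\alpha_a)(y_b+1)(y_b+\alpha_b)}\prod_{e\neq a,b}(\la-z_e).$$
This is the Gaudin model, in the separated variables of \cite{Sk}. By Lemma~\ref{le2.3} and Theorem~\ref{th5.3}, it defines orthonormal polynomials which satisfy \eqref{1.1}, for a measure supported on the Van Vleck polynomials of $L$. The system is not of Krawtchouk type. Thus the hypothesis on \eqref{1.2} cannot be omitted from Corollary~\ref{co4.2}.

\subsection{}\label{ss7.3}
Put $t_{a,k}=z_aq^k$ and let $\sigma$ be as above. For a polynomial $\tau(\la)=\tau_{d+1}\la^{d+1}+\cdots+\tau_0$ define
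\begin{multline*}
\la\,(LQ)(\la)=\tau(\la)Q(q\la)+\sigma(\la)Q(\la/q)\\
-\bigl(\tau_0+\sigma(0)+(\tau_{d+1}q^N+q^{-N})\la^{d+1}\bigr)Q(\la).
\end{multline*}
The last term makes $LQ$ a polynomial of degree at most $N+d-1$. For generic parameters the nodes are distinct, and \eqref{5.4} holds because $\sigma(z_a)=0$. The constant $A_{a,k}$ is a nonzero multiple of $\tau(z_aq^k)$. Here $LQ=\xi Q$ is Baxter's equation for the inhomogeneous XXZ chain with $d+1$ sites \cite{B,Sk}.

\subsection{}\label{ss7.4}
In this example $\wp$ and $\sigma$ denote the Weierstrass functions of a lattice $\Lambda$. Take generic numbers $\eta,z_0,\dots,z_{2d+5}$ subject to $\sum_jz_j=2(1-N)\eta$. Then
$$C(z)=\frac{\sigma(z+\eta)^{2N}\prod_{j=0}^{2d+5}\sigma(z+z_j)}{\sigma(z)^{2N+2d-2}\,\sigma(2z)\,\sigma(2z+\eta)}$$
is an elliptic function. Let $\omega_1,\dots,\omega_4$ represent the solutions of $2\omega+\eta\in\Lambda$. Choose the coefficients of $B(z)=\sum_ib_i/(\wp(z)-\wp(\omega_i))$ so that $B+C$ is regular at every $\omega_i$. Define
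$$(LQ)(\wp(z))=C(z)Q(\wp(z+\eta))+C(-z)Q(\wp(z-\eta))+B(z)Q(\wp(z)).$$

The right-hand side is an even elliptic function. It is regular at $z=\mp\eta$ because of the factor $\sigma(z+\eta)^{2N}$ in $C(z)$. It is regular at $\pm\omega_i$ because $\wp(\omega_i+\eta)=\wp(\omega_i)$. By evenness it has no poles at the nonzero half-periods, and its pole at $0$ has order at most $2N+2d-2$. Hence $L$ maps $\Pol_N$ to $\Pol_{N+d-1}$.

Put $t_{a,k}=\wp(z_a+k\eta)$ for $a=0,\dots,d$. Since $C(-z_a)=0$, condition \eqref{5.4} holds, and $A_{a,k}$ is a nonzero multiple of $C(z_a+k\eta)$. Theorem~\ref{th5.3} therefore gives a Jacobi system with elliptic coefficients, depending on $2d+5$ parameters in addition to $\eta$ and $\Lambda$.

The operator $L$ is modeled on the operator of van Diejen \cite{vD}. Elliptic difference operators with shifts along the roots of $A_d$ were obtained from supersymmetric indices in \cite{NNR}. We expect the system above to be a finite-dimensional restriction of those operators, but we have not compared the formulas.

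\begin{thebibliography}{99}

\bibitem{BKZZ} E.~Bannai, H.~Kurihara, D.~Zhao and Y.~Zhu, \emph{Bivariate $Q$-polynomial structures for the nonbinary Johnson scheme and the association scheme obtained from attenuated spaces}, arXiv:2403.05169.

\bibitem{B} R.~J.~Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem{CZ} N.~Cramp\'e and M.~Zaimi, \emph{Factorized $A_2$-Leonard pair}, arXiv:2312.08312.

\bibitem{vD} J.~F.~van Diejen, \emph{Integrability of difference Calogero--Moser systems}, J. Math. Phys. 35 (1994).

\bibitem{DX} C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal polynomials of several variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{ER} B.~Enriquez and V.~Rubtsov, \emph{Commuting families in skew fields and quantization of Beauville's fibration}, Duke Math. J. 119 (2003).

\bibitem{GVZ} V.~X.~Genest, L.~Vinet and A.~Zhedanov, \emph{The multivariate Krawtchouk polynomials as matrix elements of the rotation group representations on oscillator states}, J. Phys. A 46 (2013).

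\bibitem{G} R.~C.~Griffiths, \emph{Orthogonal polynomials on the multinomial distribution}, Austral. J. Statist. 13 (1971).

\bibitem{I1} P.~Iliev, \emph{A Lie theoretic interpretation of multivariate hypergeometric polynomials}, Compos. Math. 148 (2012), arXiv:1101.1683.

\bibitem{I2} P.~Iliev, \emph{Meixner polynomials in several variables satisfying bispectral difference equations}, arXiv:1112.5589.

\bibitem{I3} P.~Iliev, \emph{Gaudin model for the multinomial distribution}, Ann. Henri Poincar\'e 25 (2024).

\bibitem{I4} P.~Iliev, \emph{Gaudin models for some classical multivariate distributions}, arXiv:2608.18930.

\bibitem{IT} P.~Iliev and P.~Terwilliger, \emph{The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\Cset)$}, Trans. Amer. Math. Soc. 364 (2012), arXiv:1006.5062.

\bibitem{Le} D.~A.~Leonard, \emph{Orthogonal polynomials, duality and association schemes}, SIAM J. Math. Anal. 13 (1982).

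\bibitem{MT} H.~Mizukawa and H.~Tanaka, \emph{$(n+1,m+1)$-hypergeometric functions associated to character algebras}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem{NNR} B.~Nazzal, A.~Nedelin and S.~S.~Razamat, \emph{Minimal $(D,D)$ conformal matter and generalizations of the van Diejen model}, SciPost Phys. 12 (2022).

\bibitem{Sh} B.~Shapiro, \emph{Algebro-geometric aspects of Heine--Stieltjes theory}, J. London Math. Soc. 83 (2011).

\bibitem{Sk} E.~K.~Sklyanin, \emph{Separation of variables: new trends}, Progr. Theoret. Phys. Suppl. 118 (1995).

\bibitem{T} P.~Terwilliger, \emph{Two linear transformations each tridiagonal with respect to an eigenbasis of the other}, Linear Algebra Appl. 330 (2001).

\end{thebibliography}

\end{document}
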